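# Generic failure of null-controllability in every time for Grushin and contact heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the finite minimal time of null-controllability of Grushin-type heat equations does not survive the loss of separation of variables. On a closed manifold, consider a rank-two sub-Riemannian structure and a smooth measure that are generic in the sense of Baire. We prove that the heat equation then satisfies a *local* backward uniqueness property near every point where the distribution is not involutive. On a generic almost-Riemannian surface, the minimal time is therefore infinite as soon as the closure of the control set misses a singular point. In dimension at least three, and in particular on generic contact three-manifolds, only states supported in the closure of the control set can be steered to zero. For a given control set, an arbitrarily small real-analytic potential already makes the minimal time infinite. This includes the multi-dimensional singular Grushin equation controlled from vertical strips. The proof combines a transmutation formula from holomorphic functions to heat solutions, valid on a domain that does not depend on the potential, with perturbations by exponentially small Gaussians.

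## 1 Introduction

This paper asks whether Grushin-type heat equations remain null-controllable in large time when their variables cannot be separated. A model case is

$$\partial_t f-\Delta_xf-|x|^2\Delta_yf+\frac{\nu^2-\mathsf H}{|x|^2}f+V(x,y)f=\mathbf 1_\omega u\quad\text{in }(0,T)\times B(0,1)\times\Omega_y,\tag{1.1}$$

with Dirichlet conditions, $B(0,1)\subset\mathbb R^{d_x}$, $d_x\ge3$, $\nu\ge0$ and $\mathsf H=(d_x-2)^2/4$.

For $V=0$ and $\omega=\omega_x\times\Omega_y$, Vanlaere [27] proved that the minimal time of null-controllability is $\operatorname{dist}(0,\omega_x)^2/(4(1+\nu))$. Similar formulas are known for many separated models. Boulard, Hayat and Trélat [8] recently obtained one on almost-Riemannian surfaces, for analytic data and thin uncontrolled collars. These results suggest that a finite minimal time is the normal behaviour at bracket step two. We show that it is exceptional, by

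(a) proving that it becomes infinite in (1.1) for arbitrarily small potentials $V$, which do not depend on time and may be real-analytic;

(b) proving that it is infinite for Baire-generic rank-two sub-Riemannian heat equations, in every dimension;

(c) identifying the reason, a local backward uniqueness property that never holds in Riemannian geometry;

(d) showing that neither the analyticity nor the thinness assumption of [8] can be removed.

### 1.1 Setting and main results

Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $E\to M$ be a Euclidean vector bundle of rank two. Without loss of generality, $M$, $E$ and the metric of $E$ are real-analytic.

A *rank-two structure* is a smooth morphism $\mathsf F:E\to TM$ such that the images $X,Y$ of local orthonormal frames satisfy Hörmander's bracket condition. Together with a smooth positive measure $\mu$, it defines the sub-Laplacian $L=X^*X+Y^*Y$ on $L^2(M,\mu)$. The pairs $(\mathsf F,\mu)$ form a Baire space $\mathcal P$ for the $C^\infty$ topology.

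Given a nonempty open set $\omega\subset M$, we consider

$$\partial_tf+Lf+Vf=\mathbf 1_\omega u,\qquad f(0)=f_0\in L^2(M).\tag{H}$$

The potential $V$ is real, and it is zero unless stated otherwise.

**Definition 1.1.** A state $f_0$ can be *steered to zero* in time $T$ if $f(T)=0$ for some $u\in L^2((0,T)\times M)$. We write $T(\omega)\in[0,+\infty]$ for the infimum of the times in which every state can be steered to zero.

We call $p\in M$ *non-involutive* if
$$[X,Y](p)\notin\operatorname{Span}(X(p),Y(p)).$$

If $n=2$, the structure is almost-Riemannian. The non-involutive points are then the Grushin points of the singular set $\mathcal S=\{X\wedge Y=0\}$. For a generic structure they are dense in $\mathcal S$ [1].

If $n\ge3$, non-involutive points are always dense in $M$. Otherwise the distribution would be involutive and of constant rank on some open set, contradicting the bracket condition. This case includes contact three-manifolds and the Martinet, Engel and Cartan distributions.

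**Theorem 1.2.** *The following holds for every $(\mathsf F,\mu)$ in a residual subset of $\mathcal P$. Let $\mathcal O\subset M$ be a connected open set containing a non-involutive point. If*
$$\partial_tf+Lf=0\quad\text{in }\mathcal D'((0,+\infty)\times\mathcal O)$$
*and $f$ vanishes for large $t$, then $f=0$.*

*If $\mathsf F$ is any fixed real-analytic structure, the same holds for a residual set of smooth measures $\mu$.*

No condition is imposed on $\partial\mathcal O$, so the theorem applies whatever a control does outside $\mathcal O$.

**Corollary 1.3.** *Let $(\mathsf F,\mu)$ satisfy the conclusion of Theorem 1.2.*

1. *If $n\ge3$, a state that can be steered to zero in some time vanishes outside $\overline\omega$. Hence $T(\omega)=+\infty$ unless $\omega$ is dense.*
2. *If $n=2$, such a state vanishes on each component of $M\setminus\overline\omega$ that contains a Grushin point. Hence $T(\omega)=+\infty$ if some Grushin point lies outside $\overline\omega$. On the other hand, $T(\omega)=0$ if $\mathcal S\subset\omega$.*

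The first statement is essentially sharp, since every $f_0\in C_c^\infty(\omega)$ is steered to zero along the trajectory $(1-t/T)f_0$.

When the control set is fixed, the obstruction already occurs in the analytic category.

**Theorem 1.4.** *Let $(\mathsf F,\mu)$ be real-analytic, and assume that some non-involutive point lies outside $\overline\omega$. There are real-analytic potentials $V$, arbitrarily small in $C^\infty(M)$, such that no eigenfunction of $L+V$ can be steered to zero in any time. In particular, $T(\omega)=+\infty$.*

*On contact three-manifolds, and on surfaces whose singular points are all Grushin points, the same holds with $V=0$ for real-analytic measures arbitrarily close to $\mu$.*

As an example, take $X=\partial_x$ and $Y=\sin x\,\partial_y$ on $\mathbb T^2$, and $\omega_a=\{a<|x|\le\pi\}$. By [8], for each analytic measure, $T(\omega_a)=1-\cos a$ when $a$ is small enough. By Corollary 1.3, a generic smooth measure gives $T(\omega_a)=+\infty$ for all $a\in(0,\pi)$. By Theorem 1.4, for each such $a$, some analytic measure gives $T(\omega_a)=+\infty$.

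We finally return to (1.1), where the spatial operator is the Friedrichs realization, as in [27].

**Theorem 1.5.** *Consider (1.1) with $\Omega_y=\mathbb T^{d_y}$, $d_y\ge1$, and $V(x,y)=\mathsf v(|x|^2/2,y_1)$.*

1. *For $\mathsf v$ in a residual subset of $C^\infty([0,1/2]\times\mathbb T;\mathbb R)$, we have $T(\omega)=+\infty$ for every $\omega$ at positive distance from $\{x=0\}$.*
2. *For each such $\omega$, there are real-analytic $\mathsf v$, arbitrarily small in $C^\infty$, for which $T(\omega)=+\infty$.*

**Remark 1.6.** Genericity is always meant in the sense of Baire, and we make no probabilistic claim. Apart from Theorem 1.5, we do not treat structures of rank higher than two. On surfaces, we do not decide the borderline case where $\mathcal S$ is contained in $\overline\omega$ but not in $\omega$.

### 1.2 State of the art

Beauchard, Cannarsa and Guglielmi [4] discovered that the Grushin equation controlled from a vertical strip has a positive and finite minimal time. Its value was computed in [2, 5, 6], in higher dimension in [10], on the Grushin sphere in [22], and with an inverse-square potential in [26, 27]. The Heisenberg heat equation behaves similarly [3, 5]. All these positive results use a Fourier decomposition in the degenerate variable.

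Koenig [16] related ground states to holomorphic functions. He deduced that null-controllability fails in every time when the control misses a whole horizontal strip. Other non-rectangular control sets are studied in [9, 11]. In our results the control may act everywhere outside an arbitrarily small ball.

On almost-Riemannian surfaces, small-time obstructions were proved in [25] under a local separation assumption. The closest work to ours is [8], which removes that assumption. It gives the exact, finite, minimal time for analytic data and sufficiently thin collars around Grushin circles. It also proves failure in every time for analytic singular circles of step at least three.

The conjectures of [19, Section 5.1], as recalled in [8], predict a small-time obstruction at step two and an all-time obstruction at higher step. Corollary 1.3 establishes both for generic rank-two structures, and shows that generically the two regimes are the same. For analytic step-two structures, Laurent and Léautaud [17] obtained approximate controllability to trajectories in large time, at polynomial cost. By Theorem 1.4, this cannot be upgraded to null-controllability.

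Several of our tools have known origins.

- Testing an equation against waves with complex phase, and concluding by Baire's theorem, goes back to the non-solvability results of Lewy [20] and Hörmander [12].
- Nirenberg [21] and Jacobowitz–Treves [15] showed that small perturbations can destroy the solutions of a homogeneous equation.
- Our transmutation formula is an integral operator of Bergman–Vekua type.
- On surfaces, the complex phase and a holomorphic normal form like that of Lemma 3.1 appear in [8].

### 1.3 Structure of the paper

Section 2 explains the strategy and states two intermediate results, Theorems 2.2 and 2.3. Section 3 proves the transmutation formula of Theorem 2.3. Section 4 proves Theorem 2.2, on backward uniqueness for generic analytic potentials. Section 5 deduces the results on closed manifolds, and Section 6 treats the singular Grushin equation.

## 2 Proof strategies

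### 2.1 Local backward uniqueness for analytic potentials

**Definition 2.1.** Let $\mathcal O\subset M$ be open and $\tau>0$. We say that $L+V$ has property $\mathrm{BU}(\mathcal O,\tau)$ if every solution $f\in L^2((0,+\infty)\times\mathcal O)$ of $(\partial_t+L+V)f=0$ that vanishes for large $t$ vanishes for $t>\tau$.

Fix an analytic embedding $M\subset\mathbb R^D$, and let $|\cdot|$ be the Euclidean norm. A *polynomial* is a real polynomial on $\mathbb R^D$. For $\rho>0$, let $\mathcal A_\rho$ be the completion of the polynomials for the norm
$$\|V\|_\rho=\sup\{|V(\zeta)|:\ \zeta\in\mathbb C^D,\ \operatorname{dist}(\zeta,M)\le\rho\}.$$
Elements of $\mathcal A_\rho$ are real-analytic on $M$. The restriction map $\mathcal A_\rho\to C^\infty(M;\mathbb R)$ is continuous and has dense range.

**Theorem 2.2.** *Let $(\mathsf F,\mu)$ be real-analytic. Let $\mathcal O$ be a connected open set containing a non-involutive point, and let $\tau>0$. There is $\rho>0$ such that $L+V$ has property $\mathrm{BU}(\mathcal O,\tau)$ for every $V$ in a residual subset of $\mathcal A_\rho$.*

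The main results will follow because $\mathrm{BU}(\mathcal O,\tau)$ is a $G_\delta$ condition, and because a small potential is equivalent to a small change of measure.

### 2.2 Transmutation from holomorphic functions

For the flat Grushin operator $-\partial_x^2-x^2\partial_y^2$, the function $G(t+x^2/2+iy)$ solves the heat equation for every holomorphic $G$. We need the following substitute.

**Theorem 2.3.** *Let $(\mathsf F,\mu)$ be real-analytic and let $p$ be non-involutive. There exist a connected neighbourhood $\mathcal U$ of $p$, constants $\sigma_*,\kappa_0,\kappa_1>0$, and an analytic function $w:\mathcal U\to\mathbb C$ with*

$$w(p)=0,\qquad \operatorname{Re}w(q)\ge\kappa_0|q-p|^2-\kappa_1|w(q)|^2,\tag{2.1}$$

*such that the following holds. For every polynomial $V$ and every $t_0\in(0,\sigma_*)$, there are analytic functions $A$ on $\mathcal U\times(-\sigma_*,\sigma_*)$ and $R$ on $\mathcal U$, with $A(p,0)\ne0$, such that for every holomorphic $G$ the function*

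$$U(t,q)=\int_0^{t_0}A(q,\sigma)\,G(w(q)+t+\sigma)\,d\sigma\tag{2.2}$$

*satisfies, wherever it is defined,*

$$(\partial_t+L+V)U=R(q)\,G(w(q)+t+t_0).\tag{2.3}$$

It is essential that $\mathcal U$, $\sigma_*$ and $w$ do not depend on $V$, however large $V$ is.

### 2.3 Pulses and Gaussian potentials

We outline how Theorem 2.2 follows. Take a point $q_0$ near $p$ and a large parameter $K$. We choose $G$ so that $U$ is of size $e^{-K/2}$, up to powers of $K$, away from $p$ and at late times. On the time axis through $q_0$, the function $G$ is a sharp pulse of height one at a fixed time $t_1>0$. Elsewhere $U$ may be exponentially large.

Now add to $V$ the potential $e^{-K/4}W$, where $W$ is a Gaussian of width $K^{-1/2}$ centred at $q_0$. Let $f$ be a solution of the perturbed equation that vanishes at time $T$, and test it against $U(T-t)$. This gives
$$e^{-K/4}\iint W\,U(T-t)\,f=O(Ke^{-K/2}).$$
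The Gaussian sees only the pulse. So this identity forces $f(\cdot,q_0)$ to be small on $(T-t_1,T)$.

For a generic potential, this happens at a dense set of points and with arbitrary precision. Hence $f$ vanishes on $(T-t_1,T)$ near $p$, and then in $\mathcal O$ by unique continuation. The potential does not depend on time, so the argument can be repeated from the time $T-t_1$.

### 2.4 Two classical tools

**(T1) Interior estimates.** Let $P$ be $L$ or $\pm\partial_t+L$. By Hörmander's theorem ([13], [14, Section 22.2]), locally there is $\epsilon>0$ such that $Pf\in H^s_{\rm loc}$ implies $f\in H^{s+\epsilon}_{\rm loc}$, with the corresponding estimate. By iteration, if $V$ ranges in a bounded subset of $C^\infty$, then solutions of $(P+V)f=0$ that are bounded in $L^2$ are bounded in $C^\infty_{\rm loc}$.

**(T2) Unique continuation** (Bony [7]). Let $\mathsf F,\mu,V$ be analytic, let $I$ be an open interval, and let $\mathcal O$ be open and connected. If a solution of $(\partial_t+L+V)f=0$ in $I\times\mathcal O$ vanishes on $I\times\mathcal O'$ for some nonempty open $\mathcal O'\subset\mathcal O$, then $f=0$.

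Indeed, by Holmgren's theorem the normals to $\operatorname{supp}f$ annihilate $X$ and $Y$. The support is therefore invariant under their flows [14, Theorems 8.6.5 and 8.5.11], and the Chow–Rashevskii theorem concludes.

## 3 The transmutation formula: proof of Theorem 2.3

We extend all analytic objects holomorphically to a complex neighbourhood of $p$. The proof rests on two lemmas, proved in Section 3.1.

**Lemma 3.1.** *There are holomorphic coordinates $(z,w,y)\in\mathbb C\times\mathbb C\times\mathbb C^{n-2}$ centred at $p$, and holomorphic functions $g,c_0,\dots,c_5$, such that $w$ satisfies (2.1) at real points, $c_0(0)\ne0$, and*

$$\begin{aligned}\tilde L:=e^{-g}Le^{g}&=-(1+c_0z\partial_z)\partial_w+L',\\ L'&=c_1\partial_z^2+c_2\cdot\partial_y\partial_z+c_3\partial_z+c_4\cdot\partial_y+c_5 .\end{aligned}\tag{3.1}$$

**Lemma 3.2.** *Let $\tilde L$ have the form (3.1), with $c_0(0)\neq0$ and coefficients holomorphic near a closed polydisc $\mathbb D$ centred at $0$. There is $r'>0$ such that, for every $V$ holomorphic near $\mathbb D$, the problem*

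$$c_0z\partial_z\partial_\sigma a+(\tilde L+V)a=0,\qquad\partial_za|_{\sigma=0}=0,\qquad a(0)=1\tag{3.2}$$

*has a holomorphic solution $a(z,w,y,\sigma)$ in the polydisc of radius $r'$.*

*Proof of Theorem 2.3.* Choose $\mathbb D$ so small that the embedding of $M$ extends holomorphically near it. Then Lemma 3.2 applies to all polynomials $V$, with the same $r'$. Write $G$ for $G(w+t+\sigma)$. By (3.1) and (3.2),
$$(\partial_t+\tilde L+V)(aG)=\big((\tilde L+V)a\big)G-(c_0z\partial_za)\,G'=-\partial_\sigma\big(c_0z\,\partial_za\;G\big).$$
Integrate over $\sigma\in(0,t_0)$. The boundary term at $\sigma=0$ vanishes. This gives (2.3) with $A=e^ga$ and $R=-e^gc_0z\,\partial_za(\cdot,t_0)$. ∎

### 3.1 Proof of the technical lemmas

*Proof of Lemma 3.1.* Set $Z=X+iY$ and $\bar Z=X-iY$. Then $[Z,\bar Z]=-2i[X,Y]$ and

$$L=-\bar ZZ+i[X,Y]+a_1Z+a_2\bar Z,\tag{3.3}$$

with analytic $a_1,a_2$. Since $p$ is non-involutive, $Z(p)\ne0$, and there is a real covector $\xi$ at $p$ with $\xi(X)=\xi(Y)=0$ and $\xi([X,Y])=1$.

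By straightening $Z$, every complex covector annihilating $Z(p)$ is the differential at $p$ of a holomorphic first integral of $Z$ vanishing at $p$.

*First step: a peak function.* We construct a first integral $\psi$ with

$$\psi(p)=0,\qquad d\psi(p)=i\xi,\qquad\operatorname{Re}\psi(q)\ge c|q-p|^2\ \text{ for real }q\text{ near }p.\tag{3.4}$$

Start from any $\psi$ satisfying the first two conditions. On $M$, the function $\operatorname{Re}\psi$ has a critical point at $p$. Let $Q$ be its Hessian. Since $(X^2+Y^2)\psi=\bar ZZ\psi-i[X,Y]\psi$ equals $1$ at $p$, we have
$$Q(X,X)+Q(Y,Y)=1.$$
Adding squares of first integrals to $\psi$, we may add to $Q$ any form $\operatorname{Re}(\ell^2)$, where $\ell$ is a complex covector with $\ell(Z(p))=0$.

Let $\mathcal D=\operatorname{Span}(X(p),Y(p))$. If $\dim\mathcal D=1$, then $Q$ is already positive on $\mathcal D$. If $\dim\mathcal D=2$, the complex multiples of a covector with $\ell(X)=1$ and $\ell(Y)=i$ produce all trace-free forms on $\mathcal D$. So we can again make $Q$ positive definite on $\mathcal D$.

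Finally, add large multiples of the squares of real covectors defining $\mathcal D$. This makes $Q$ positive definite on $T_pM$, and (3.4) follows.

*Second step: the phase.* Choose coordinates $(z',\psi,y)$ centred at $p$ with $Z=\partial_{z'}$, and write $\mathbf y=(\psi,y)$. For a function $w(\mathbf y)$ we have $\bar Zw=\langle b(z',\mathbf y),dw\rangle$, where $b$ collects the $\mathbf y$-components of $\bar Z$. Let $\eta_0=d\psi=(1,0)$. At $p$,
$$\langle b,\eta_0\rangle=\bar Z\psi=0,\qquad\langle\partial_{z'}b,\eta_0\rangle=Z\bar Z\psi=-2i[X,Y]\psi=2 .$$
So, for $(\mathbf y,\eta)$ near $(0,\eta_0)$, the equation $\langle b(z',\mathbf y),\eta\rangle=0$ has a unique small solution $z'=z'(\mathbf y,\eta)$. Set
$$h(\mathbf y,\eta)=\langle\partial_{z'}b(z'(\mathbf y,\eta),\mathbf y),\eta\rangle .$$
This function is holomorphic and homogeneous of degree one in $\eta$. Hence $\partial_{\eta_1}h(0,\eta_0)=h(0,\eta_0)=2$.

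The Cauchy–Kovalevskaya theorem now gives a holomorphic $w(\mathbf y)$ with
$$h(\mathbf y,dw)=2,\qquad w|_{\psi=0}=0,\qquad dw(0)=\eta_0 .$$
In particular $w=\psi\,(1+O(|q-p|))$. At real points, (3.4) gives $\operatorname{Re}w\ge c|q-p|^2-C|w||q-p|$. Young's inequality then yields (2.1).

*Third step: the normal form.* Set $z=\bar Zw$ and $c_0=Zz=-2i[X,Y]w$. The equation for $w$ says that $c_0=2$ on $\{z=0\}$. Hence $(z,w,y)$ are coordinates centred at $p$. In these coordinates,
$$Z=c_0\partial_z,\qquad\bar Z=z\partial_w+\cdots,\qquad i[X,Y]=-\tfrac{c_0}2\partial_w+\cdots,$$
where the dots are combinations of $\partial_z$ and $\partial_y$.

Write $c_0/2-a_2z=1+zb_1$ with $b_1$ holomorphic. Then (3.3) becomes
$$L=-(1+zb_1+c_0z\partial_z)\partial_w+L'',$$
where $L''$ has the same form as $L'$. Choose $g$ with $c_0\partial_zg=-b_1$. Conjugation by $e^g$ removes $zb_1$, and all the other terms it produces have the form of $L'$. ∎

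*Proof of Lemma 3.2.* Let $c_*=c_0(0)$, and let $\Pi$ be the operator that sets $z=0$. The equation in (3.2) reads $\mathcal Ma=\mathcal Ra$, where
$$\begin{aligned}\mathcal M&=c_*z\partial_z\partial_\sigma-\Pi\partial_w,\\ \mathcal R&=(c_*-c_0)z\partial_z\partial_\sigma+(1-\Pi)\partial_w+c_0z\partial_z\partial_w-L'-V .\end{aligned}$$
A right inverse $J$ of $\mathcal M$ is defined on the monomials $\mathbf e=z^j\sigma^kw^ly^\beta$ by
$$J\mathbf e=\frac{\sigma\,\mathbf e}{c_*\,j(k+1)}\quad\text{if }j\ge1,\qquad J\mathbf e=-\frac{w\,\mathbf e}{l+1}\quad\text{if }j=0 .$$
We look for $a=1+Jv$. The two side conditions in (3.2) then hold automatically, and it remains to solve

$$v=\mathcal RJv-c_5-V.\tag{3.5}$$

*First step: the norm.* Let $r,\varepsilon\in(0,1)$ and $N_0\ge1$, with $r$ smaller than the radius of $\mathbb D$. Write $N=k+l+|\beta|$. We use the weighted $\ell^1$ norm on power series for which
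$$\|\mathbf e\|=r^{\,j+3k+2l+|\beta|}\;\frac{k!\,l!\,\beta!}{(j+N+1)^N}\;\varepsilon^{\min(N,N_0)} .$$
The norm of an operator is the supremum of its ratios on monomials. Multiplication by $z$, $w$ or $y_i$ has norm at most $r$. So multiplication by $c=\sum c_\alpha(z,w,y)^\alpha$ has norm at most $|c|_r:=\sum|c_\alpha|r^{|\alpha|}$.

*Second step: operator bounds.* None of the operators below decreases $N$, so the factor involving $\varepsilon$ can only improve the ratios. Direct computation gives the following bounds. Those for $j\ge1$ are to be divided by $|c_*|$.

| operator | $j\ge1$ | $j=0$ |
|---|---|---|
| $J$ | $r^3/(N+2)$ | $r^2/(N+2)$ |
| $z\partial_z\partial_\sigma J$ | $1$ | $0$ |
| $(1-\Pi)\partial_wJ$ and $z\partial_z\partial_wJ$ | $r$ | $0$ |
| $\partial_{y_i}J$ | $r^2$ | $r$ |
| $\partial_zJ$ | $r^2$ | $0$ |
| $\partial_{y_i}\partial_zJ$ and $\partial_z^2J$ | $er$ | $0$ |

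For instance, $c_*\partial_z^2J$ replaces $(j,k)$ by $(j-2,k+1)$, with coefficient $(j-1)/(k+1)$. Its ratio is at most
$$r\,(j-1)\frac{(j+N+1)^N}{(j+N)^{N+1}}\le er .$$
Likewise, $c_*\partial_{y_i}\partial_zJ$ replaces $(j,k,\beta_i)$ by $(j-1,k+1,\beta_i-1)$, with coefficient $\beta_i/(k+1)$. Its ratio is at most $r\big(1+\frac1{j+N}\big)^N\le er$.

*Third step: choice of the parameters.* We have $|c_0-c_*|_r=O(r)$. The table therefore gives $\|(\mathcal R+V)J\|\le Cr$, with $C$ independent of $V$, $\varepsilon$ and $N_0$. Fix $r$ so that $Cr\le1/2$.

The operator $J$ raises $N$ by one. It gains a factor $\varepsilon$ when $N<N_0$, and a factor $1/(N+2)$ in all cases. Thus
$$\|VJ\|\le C|V|_r\max(\varepsilon,1/N_0).$$
We choose $\varepsilon$ and $N_0$, depending on $V$, so that this is at most $1/4$. Then (3.5) is solved by a Neumann series, and $a=1+Jv$ has finite norm.

Finally, $k!\,l!\,\beta!\ge n^{-N}N!$ and $(j+N+1)^N\le N!\,e^{j+N+1}$. Hence
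$$\|\mathbf e\|\ge e^{-1}\varepsilon^{N_0}\Big(\frac{r^3}{en}\Big)^{j+N}.$$
The series $a$ therefore converges in the polydisc of radius $r'=r^3/(en)$, which does not depend on $V$. ∎

## 4 Backward uniqueness for generic analytic potentials: proof of Theorem 2.2

Let $p\in\mathcal O$ be non-involutive, and use the notation of Theorem 2.3. Fix $r_0,t_0>0$ such that
$$B:=\{q\in M:|q-p|<2r_0\}\Subset\mathcal U\cap\mathcal O,\qquad t_0<\min\big(\tau,\sigma_*,1/(8\kappa_1)\big).$$
Define the compact sets
$$\begin{aligned}\mathcal C&=\{w(q)+t:\ q\in\overline B,\ 0\le t\le2t_0\},\\ \mathcal C_{\rm out}&=\{w(q)+t:\ q\in\overline B,\ 0\le t\le2t_0,\ \text{and } t\ge t_0/2\text{ or }|q-p|\ge r_0\}.\end{aligned}$$

The next two results are proved in Section 4.2.

**Lemma 4.1.** *There are $t_1\in(0,t_0/2)$, $\Lambda,C>0$ and an open neighbourhood $B'\subset\{|q-p|<r_0\}$ of $p$ with the following property. Set $\mathsf m(\zeta)=(\zeta-t_1)/(\zeta+t_1)$. For $q_0\in B'$ and $K\ge1$, let*
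$$G_K(\zeta)=\exp\big(-K\,\mathsf m(\zeta-w(q_0))^2\big),\qquad W_K(q)=\exp\big(-\Lambda K|q-q_0|^2\big).$$
*Then $G_K$ is holomorphic near $\mathcal C$, and*

$$|G_K|+|G_K'|\le CKe^{-K/2}\quad\text{on }\mathcal C_{\rm out}.\tag{4.1}$$

*Moreover, for $q\in\overline B$ and $0\le t\le2t_0$,*

$$|W_K(q)\,G_K(w(q)+t)|\le\exp\big(-\tfrac K2\mathsf m(t)^2-K|q-q_0|^2\big).\tag{4.2}$$

None of these objects depends on $V$. We fix $\rho>0$ with $\Lambda\rho^2\le1/8$. The function $W_K$ is entire, and $\|W_K\|_\rho\le e^{\Lambda K\rho^2}$. Hence

$$\|e^{-K/4}W_K\|_\rho\le e^{-K/8}.\tag{4.3}$$

It is convenient to reverse time. For $V\in\mathcal A_\rho$, let $\mathcal K_V$ be the set of $f\in L^2((-\infty,t_0)\times B)$ that have norm at most one, vanish for $t<0$, and satisfy

$$\iint f\,(\partial_t+L+V)\varphi\,d\mu\,dt=0\qquad\text{for all }\varphi\in C_c^\infty((-\infty,t_0)\times B).\tag{4.4}$$

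By (T1), these functions are smooth. Moreover, if $V_j\to V$ and $f_j\in\mathcal K_{V_j}$, then a subsequence converges to an element of $\mathcal K_V$, weakly in $L^2$ and in $C^\infty_{\rm loc}$. Consequently, for $q\in B'$, the quantity
$$S(V,q)=\sup\{|f(t,q)|:\ f\in\mathcal K_V,\ 0\le t\le t_1\}$$
is upper semicontinuous in $V$.

**Proposition 4.2.** *Let $V$ be a polynomial, and let $A$ be its kernel from Theorem 2.3. Let $q_0\in B'$ satisfy $A(q_0,0)\ne0$, and set $V_K=V+e^{-K/4}W_K$. Then $S(V_K,q_0)\to0$ as $K\to+\infty$.*

### 4.1 Proof of Theorem 2.2

*First step: a residual set.* Fix $q\in B'$ and $\eta>0$. The set $\{V\in\mathcal A_\rho:S(V,q)<\eta\}$ is open. We show that its closure contains every polynomial $V$.

By (T1), there is $C$ such that
$$|S(V',q)-S(V',q_0)|\le C|q-q_0|$$
for all $q_0$ near $q$ and all $V'$ with $\|V'-V\|_\rho\le1$. The function $A(\cdot,0)$ is analytic and not identically zero on the connected set $\mathcal U$. So we can choose $q_0\in B'$ near $q$ with $A(q_0,0)\ne0$ and $C|q-q_0|<\eta/2$.

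By (4.3) we have $V_K\to V$. By Proposition 4.2 we have $S(V_K,q)<\eta$ for large $K$. The set is therefore dense.

Intersect these open dense sets over $\eta=1/k$ and over a countable dense set of points $q\in B'$. We obtain a residual set of potentials $V$ for which

$$\text{every }f\in\mathcal K_V\text{ vanishes on }(0,t_1)\times B'.\tag{4.5}$$

*Second step: iteration in time.* Let $V$ satisfy (4.5), and let $f$ be as in Definition 2.1. Let $T_*\ge0$ be the smallest time such that $f=0$ for $t>T_*$. Suppose that $T_*>\tau$.

Since $\tau>t_0$, a nonzero multiple of $f(T_*-t,q)$ restricts to an element of $\mathcal K_V$. By (4.5), $f$ vanishes on $(T_*-t_1,T_*)\times B'$. By (T2), it vanishes on $(T_*-t_1,T_*)\times\mathcal O$. This contradicts the definition of $T_*$. ∎

### 4.2 Proof of the technical intermediate results

*Proof of Lemma 4.1.* Let $\zeta=w(q)+t\in\mathcal C$. We use (2.1), the bound $|w|^2\le2|\zeta|^2+2t^2$, and $t\le1/(4\kappa_1)$. They give

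$$\operatorname{Re}\zeta+2\kappa_1|\zeta|^2\ge t/2+\kappa_0|q-p|^2 .\tag{4.6}$$

Hence $0\notin\mathcal C_{\rm out}$. Set $t_1=\operatorname{dist}(0,\mathcal C_{\rm out})/20$. Since $t_0/2\in\mathcal C_{\rm out}$, we have $t_1\le t_0/40$.

The left-hand side of (4.6) is negative at $\zeta=-t_1$. So $d:=\operatorname{dist}(-t_1,\mathcal C)$ is positive, and $d\le t_1$ because $0\in\mathcal C$. Choose $B'$ so that $|w|\le d/2$ on $B'$. Then $|\zeta-w(q_0)+t_1|\ge d/2$ on $\mathcal C$, so $G_K$ is holomorphic near $\mathcal C$.

On $\mathcal C_{\rm out}$ we have $|\zeta-w(q_0)+t_1|\ge18t_1$. Since $\mathsf m(\zeta)=1-2t_1/(\zeta+t_1)$, it follows that $|\mathsf m(\zeta-w(q_0))-1|\le1/9$. Thus $\operatorname{Re}\mathsf m(\zeta-w(q_0))^2\ge1/2$, which gives (4.1).

Finally, for $q\in\overline B$ and $0\le t\le2t_0$,
$$|\mathsf m(t+w(q)-w(q_0))-\mathsf m(t)|\le\frac4d\,|w(q)-w(q_0)|\le C_1|q-q_0| .$$
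For real $\alpha$ and complex $\alpha'$ we have $\operatorname{Re}(\alpha+\alpha')^2\ge\alpha^2/2-3|\alpha'|^2$. This gives (4.2) with $\Lambda=3C_1^2+1$. ∎

*Proof of Proposition 4.2.* Let $f_K\in\mathcal K_{V_K}$, and suppose that $f_K\to f\in\mathcal K_V$ in $C^\infty_{\rm loc}$ along a sequence $K\to+\infty$. By compactness, it suffices to prove that $f(\cdot,q_0)=0$ on $[0,t_1]$.

Fix $\delta\in(0,t_1)$, and set $f_K^\delta(t,q)=f_K(t-\delta,q)$. This function vanishes for $t<\delta$ and satisfies (4.4) with the potential $V_K$.

*First step: testing.* Let $U_K$ be given by (2.2), with the kernel $A$ of the *unperturbed* potential $V$ and with $G=G_K$. Let $\chi\in C_c^\infty([0,t_0)\times B)$ be equal to one where $t\le t_0/2$ and $|q-p|\le r_0$. By (2.3),
$$(\partial_t+L+V)(\chi U_K)=\chi R\,G_K(w+t+t_0)+[\partial_t+L,\chi]U_K .$$
The right-hand side involves only values of $G_K$ and $G_K'$ on $\mathcal C_{\rm out}$. By (4.1), it is uniformly $O(Ke^{-K/2})$.

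Since $f_K^\delta$ vanishes for $t<\delta$, the function $\chi U_K$ is an admissible test function. Recalling that $V_K-V=e^{-K/4}W_K$, we obtain

$$I_K:=\iint f_K^\delta\,W_K\,\chi U_K\,d\mu\,dt=O(Ke^{-K/4}).\tag{4.7}$$

*Second step: asymptotics of $I_K$.* Insert (2.2) and set $\theta=t+\sigma$. Then
$$I_K=\int_B\int_0^{2t_0}W_K(q)\,G_K(w(q)+\theta)\,\Psi_K(\theta,q)\,d\theta\,d\mu(q),$$
where, extending $\chi f_K^\delta$ by zero,
$$\Psi_K(\theta,q)=\int_0^{t_0}A(q,\sigma)\,(\chi f_K^\delta)(\theta-\sigma,q)\,d\sigma .$$
The functions $\Psi_K$ are bounded in $L^1$. Near $(t_1,q_0)$ they converge uniformly to a continuous function $\Psi$, and
$$\Psi(t_1,q_0)=\int_0^{t_1-\delta}A(q_0,\sigma)\,f(t_1-\delta-\sigma,q_0)\,d\sigma .$$

We have $\mathsf m(\theta)^2\ge c(\theta-t_1)^2$ on $[0,2t_0]$. By (4.2), the complement of any neighbourhood of $(t_1,q_0)$ therefore contributes an exponentially small amount to $I_K$.

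In a small neighbourhood, use a chart whose differential at $q_0$ is an isometry, and substitute $\theta=t_1+\theta'/\sqrt K$ and $q=q_0+q'/\sqrt K$. The bound (4.2) justifies dominated convergence. Since $\mathsf m'(t_1)=1/(2t_1)$, we get
$$K^{\frac{n+1}2}I_K\longrightarrow c_\mu\,\Psi(t_1,q_0)\int_{\mathbb R^n}e^{-\Lambda|q'|^2}\int_{\mathbb R}\exp\Big(-\frac{(\theta'+dw(q_0)q')^2}{4t_1^2}\Big)\,d\theta'\,dq',$$
where $c_\mu>0$ is the density of $\mu$ at $q_0$. The inner integral equals $2t_1\sqrt\pi$, whatever the complex number $dw(q_0)q'$. So the limit is a positive multiple of $\Psi(t_1,q_0)$. By (4.7), $\Psi(t_1,q_0)=0$.

*Third step: conclusion.* Since $\delta\in(0,t_1)$ was arbitrary,
$$\int_0^\theta A(q_0,\theta-t)\,f(t,q_0)\,dt=0\qquad\text{for all }\theta\in(0,t_1).$$
Differentiating in $\theta$ gives
$$A(q_0,0)f(\theta,q_0)=-\int_0^\theta\partial_\sigma A(q_0,\theta-t)\,f(t,q_0)\,dt .$$
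As $A(q_0,0)\ne0$, Grönwall's lemma shows that $f(\cdot,q_0)=0$ on $[0,t_1]$. ∎

## 5 Proof of the results on closed manifolds: Theorems 1.2 and 1.4

### 5.1 Preliminaries

**Lemma 5.1.** *For fixed $\mathcal O$ and $\tau$, the pairs $(\mathsf F,\mu)$ for which $L$ has property $\mathrm{BU}(\mathcal O,\tau)$ form a $G_\delta$ subset of $\mathcal P$. For fixed $L$, the potentials for which $L+V$ has this property form a $G_\delta$ subset of $C^\infty(M;\mathbb R)$.*

*Proof.* Take norms with respect to a fixed reference measure. Let $T,k$ be positive integers, and let $\phi$ range in a countable dense subset of $L^2((\tau,+\infty)\times\mathcal O)$. Consider the parameters that admit a solution $f$ on $(0,+\infty)\times\mathcal O$ with
$$f=0\text{ for }t>T,\qquad\|f\|_{L^2}\le1,\qquad|\langle f,\phi\rangle|\ge1/k .$$
They form a closed set. Indeed, when the coefficients converge in $C^\infty$, a weak limit of such solutions is again such a solution. The union of these countably many closed sets is exactly the set where $\mathrm{BU}(\mathcal O,\tau)$ fails. ∎

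**Lemma 5.2.** *Let $V_j\to0$ in $C^\infty(M)$, and let $\phi_j$ be a suitably normalized ground state of $L+V_j$. Then $\phi_j\to1$ in $C^\infty(M)$. For large $j$, the sub-Laplacian $L_j$ of $(\mathsf F,\phi_j^2\mu)$ has property $\mathrm{BU}(\mathcal O,\tau)$ if and only if $L+V_j$ does.*

*Proof.* The operator $L$ has compact resolvent, and its kernel consists of the constants. The lowest eigenvalue $E_j$ of $L+V_j$ tends to $0$. Choose $\phi_j$ real, with $\|\phi_j\|_{L^2}^2=\mu(M)$ and $\int\phi_j\,d\mu\ge0$. By (T1), the sequence is bounded in $C^\infty(M)$, and its only possible limit is $1$.

For large $j$ we thus have $\phi_j>0$, and
$$L_j=\phi_j^{-1}(L+V_j-E_j)\,\phi_j .\tag{5.1}$$
Hence $f\mapsto e^{-E_jt}\phi_jf$ is a bijection between the local solutions of the two heat equations. ∎

### 5.2 Proof of Theorem 1.2

Fix a countable basis of connected open subsets of $M$. Let $\mathcal F$ be the countable family of their finite connected unions. For $\mathcal O_1\in\mathcal F$, let $\mathcal P(\mathcal O_1)$ be the set of pairs that have a non-involutive point in $\mathcal O_1$.

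The set $\mathcal P(\mathcal O_1)$ is open. If $n\ge3$, it is all of $\mathcal P$. If $n=2$, choose the frame at a Grushin point so that $X\ne0$ and $Y=0$ there. Then $\det(X,[X,Y])\ne0$ near this point, and $\det(X,Y)$ changes sign. Both facts persist under perturbation, and together they produce a nearby Grushin point.

Analytic pairs are dense in $\mathcal P(\mathcal O_1)$. Let $(\mathsf F,\mu)$ be one of them, and let $k\ge1$. Theorem 2.2 gives potentials $V_j\to0$ in $C^\infty(M)$ such that $L+V_j$ has property $\mathrm{BU}(\mathcal O_1,1/k)$. By Lemma 5.2, the pairs $(\mathsf F,\phi_j^2\mu)$ have this property too, and they converge to $(\mathsf F,\mu)$.

By Lemma 5.1, the property therefore fails only on a meagre subset of $\mathcal P(\mathcal O_1)$. Remove these meagre sets for all $\mathcal O_1\in\mathcal F$ and all $k$.

Consider a remaining pair, and let $\mathcal O$ and $f$ be as in the theorem. By (T1), $f$ is smooth. Every point of $\mathcal O$ lies in some $\mathcal O_1\in\mathcal F$ that is relatively compact in $\mathcal O$ and contains a non-involutive point. Apply $\mathrm{BU}(\mathcal O_1,1/k)$ to $f(\cdot+1/k)$. It gives $f=0$ on $(2/k,+\infty)\times\mathcal O_1$. Since $k$ is arbitrary, $f=0$.

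When $\mathsf F$ is analytic, the density argument changes only the measure. This proves the last assertion. ∎

### 5.3 Proof of Corollary 1.3

Suppose that $f(T)=0$. Extended by zero for $t>T$, the trajectory solves the homogeneous equation in $(0,+\infty)\times(M\setminus\overline\omega)$. By Theorem 1.2, it vanishes on every component of $M\setminus\overline\omega$ that contains a non-involutive point. By continuity in time, so does $f_0$. If $n\ge3$, every component contains such a point.

It remains to treat the case $n=2$ with $\mathcal S\subset\omega$, where a standard cutoff argument applies. Modify the cometric on a compact set $\mathcal N\subset\omega$ so that it becomes Riemannian. By [18], the resulting heat equation has, for any $T>0$, a trajectory $\tilde f$ from $f_0$ to $0$ controlled from $\omega$.

Let $\chi$ be smooth, equal to $0$ near $\mathcal N$ and to $1$ near $M\setminus\omega$. Then
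$$f=\chi\tilde f+(1-\chi)(1-t/T)\,e^{-tL}f_0$$
goes from $f_0$ to $0$. It solves (H) with an $L^2$ control supported in $\omega$. ∎

### 5.4 Proof of Theorem 1.4

Let $\mathcal O$ be a component of $M\setminus\overline\omega$ containing a non-involutive point. Theorem 2.2 provides arbitrarily small analytic potentials $V$ such that $L+V$ has property $\mathrm{BU}(\mathcal O,1)$.

Suppose that $(L+V)f_0=\lambda f_0$ and that $f_0$ can be steered to zero. Concatenate three pieces: the free solution $e^{-\lambda(t-1)}f_0$ on $(0,1)$, then the controlled trajectory, then zero. In $\mathcal O$ this is a solution that vanishes for large $t$. It therefore vanishes for $t\ge1$, so $f_0=0$ on $\mathcal O$. Applying (T2) to $e^{-\lambda t}f_0$ on $M$ gives $f_0=0$.

In the two cases named in the last assertion, the characteristic set of $L$ is a symplectic manifold on which the principal symbol vanishes exactly to second order. Then $L$ plus any analytic potential is analytic hypoelliptic [23, 24]. The ground states $\phi_j$ of Lemma 5.2 are thus analytic, and (5.1) transfers the conclusion to the measures $\phi_j^2\mu$. ∎

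## 6 Proof of the result for the singular Grushin equation: Theorem 1.5

*First step: reduction to two variables.* Set $\alpha=\nu-(d_x-2)/2$ and $s=|x|^2/2$. Let $M=[0,1/2]\times\mathbb T\subset\mathbb R^3$, with coordinates $(s,y_1)$, and
$$d\mu=s^\nu\,ds\,dy_1,\qquad L=-2s(\partial_s^2+\partial_{y_1}^2)-2(1+\nu)\partial_s .$$
Let $\mathcal G$ be the Friedrichs operator in (1.1) with $V=0$. For $\varphi\in C_c^\infty([0,1/2)\times\mathbb T)$, set $\Phi=|x|^\alpha\varphi(s,y_1)$. Since $\alpha(\alpha+d_x-2)=\nu^2-\mathsf H$, we have, for $x\ne0$,

$$\mathcal G\Phi=|x|^\alpha L\varphi .\tag{6.1}$$

We check that $\Phi\in D(\mathcal G)$. If $\varphi$ vanishes near $s=0$, the energy of $\Phi$ is a constant multiple of
$$\int\big(|\partial_r\varphi|^2+r^2|\partial_{y_1}\varphi|^2\big)\,r^{2\nu+1}\,dr\,dy_1,\qquad r=|x| .$$
Since $2\nu+1\ge1$, logarithmic cutoffs near $r=0$ show that $\Phi$ lies in the form domain for every $\varphi$. Smooth functions supported away from $\{x=0\}$ are dense in that domain, because $d_x\ge3$. So (6.1) gives $\Phi\in D(\mathcal G)$.

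For a function $f(x,y)$, let $\tilde f(s,y_1)$ be $|x|^{-\alpha}$ times the average of $f$ over $x/|x|$ and $y_2,\dots,y_{d_y}$. The map $f\mapsto\tilde f$ is bounded from $L^2(B(0,1)\times\mathbb T^{d_y})$ onto $L^2(M,\mu)$.

Assume that $\omega\subset\{|x|\ge a\}$ with $0<a<1$, and let $\mathcal O_a=[0,a^2/2)\times\mathbb T$. Testing (1.1) against the functions $\Phi$ shows that every controlled trajectory satisfies

$$\iint\tilde f\,(-\partial_t+L+\mathsf v)\varphi\,d\mu\,dt=0\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\mathcal O_a).\tag{6.2}$$

Here the test functions need not vanish at $s=0$. We take this weak formulation as the meaning of "solution" in Definition 2.1.

*Second step: Theorem 2.2 holds for $L$ and $\mathcal O_a$.* Let $p=(0,0)$, and set
$$z=s,\qquad w=\frac{s+iy_1}{2(1+\nu)} .$$
In these holomorphic coordinates,
$$L=-\Big(1+\frac2{1+\nu}\,z\partial_z\Big)\partial_w-2z\partial_z^2-2(1+\nu)\partial_z ,$$
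which has the form (3.1). On $M$ near $p$ we have $\operatorname{Re}w\ge0$ and $|w(q)|\ge|q-p|/(2+2\nu)$, so (2.1) holds. Lemma 3.2 then gives Theorem 2.3, with $A$ and $R$ analytic up to $s=0$.

Section 4 now applies with one change: the points $q$ and $q_0$ are taken in $B'\cap\{s>0\}$. The tools (T1) and (T2) are needed only in the connected region $\mathcal O_a\cap\{s>0\}$, where $L$ is elliptic with analytic coefficients. Elsewhere the argument uses only the $L^2(\mu)$ bound and the weak formulation (4.4), in which $\chi U_K$ is admissible. The proof of Lemma 5.1 is also unchanged.

*Third step: conclusion.* Suppose that $L+\mathsf v$ has property $\mathrm{BU}(\mathcal O_a,1)$. The operator $e^{-(\mathcal G+V)}$ has dense range. So there is a state $f_0=e^{-(\mathcal G+V)}f_{-1}$ such that $\tilde f_0$ does not vanish identically on $\mathcal O_a$.

Suppose that $f_0$ could be steered to zero. Concatenate the free evolution of $f_{-1}$ on $(0,1)$ with the controlled trajectory, and then with zero. By (6.2) and $\mathrm{BU}(\mathcal O_a,1)$, we would get $\tilde f_0=0$ on $\mathcal O_a$, a contradiction. Hence $T(\omega)=+\infty$ whenever $\omega\subset\{|x|\ge a\}$.

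By the second step, $\mathrm{BU}(\mathcal O_a,1)$ holds for a residual set of $\mathsf v$ in some $\mathcal A_\rho$. This proves the second assertion. By Lemma 5.1 and the density of $\mathcal A_\rho$, the property also holds on a dense $G_\delta$ subset of $C^\infty(M;\mathbb R)$. Intersecting these subsets over $a=1/k$, $k\ge2$, proves the first assertion. ∎
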